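# Short Proofs of the Discrete Polymatroid Theorems of Linear Network Coding and Linear Index Coding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Muralidharan and Rajan proved two principal equivalences between linear codes and representable discrete polymatroids. The first characterizes the networks which have a linear fractional solution over $\mathbb F_q$. The second attaches an index coding problem to a discrete polymatroid $\mathbb D$. It states that, for $q$ above an explicit number $N(\mathbb D)$, this problem has a perfect linear solution of dimension $n$ exactly when $n\mathbb D$ is representable over $\mathbb F_q$. We give short proofs of both, using only elementary linear algebra. The first follows by applying one linear map to a representation. The second follows by shrinking a family of subspaces until it is minimal, with no determinant polynomials and no imported existence theorem. The argument also lowers the required field size to a bound which is sharp for every $q$.

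## I. Background and Related Work

Dougherty, Freiling and Zeger [2] showed that a network with a scalar linear solution is matroidal with respect to a representable matroid. Kim and Médard [3] proved the converse. El Rouayheb, Sprintson and Georghiades [4] associated with each matroid an index coding problem whose perfect linear solutions correspond to multi-linear representations.

Muralidharan and Rajan [1] extended both results to discrete polymatroids. Their network theorem [1, Theorem 1] covers fractional network coding (FNC), in which messages and edges may have different lengths. Their index coding theorem [1, Theorem 6], which has by far the longer proof, reduces representability to the existence of a perfect linear index code. The first was applied by Das and Rai [5], and the index coding results were adapted to coded side information by Thomas and Rajan [6].

Sections II and III give the definitions and three elementary lemmas. Section IV treats networks and Section V treats index coding.

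This paper makes the following contributions.

- The network theorem is proved without induction on the network (Theorem 1). As printed in [1], it requires some intermediate edge to have rank exactly $n$, which is impossible in a degenerate case. We identify that case and prove the printed statement in all others (Proposition 1).
- The index coding theorem is proved by one minimality argument, under a weaker hypothesis on $q$ (Theorem 5). For matroids, this hypothesis is empty.

Our proofs compare with the earlier ones as follows.

- The proof of [1, Theorem 1] restricts the ground set, computes the total rank by induction along an ancestral ordering, and then changes coordinates. One linear map replaces these three steps. It is a coordinate-free form of the removal of dummy messages in the scalar proof of [3].
- To construct a perfect code, [1] imports a lemma of Farràs, Martí-Farré and Padró [7, Lemma 6.3] which handles one basis vector. It then combines all basis vectors using matrices of indeterminates, a product of determinants, a degree count and a nonvanishing lemma. We need none of these, and we do not need the auxiliary polymatroid used in [1] for the converse.
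- The sets in Section II-B form the natural matroid of Helgason [8]; see Bonin, Chun and Fife [9]. Applying [4] to this matroid would still leave the main task, which is to represent it given a representation of $n\mathbb D$. For $n=1$ and large fields, that task is treated in [7]. We solve it directly for all $n$. From [4] we borrow the normal form of a perfect code, which we reprove.
- Shrinking a family while keeping a Hall-type condition is the method of Rado [10] and Welsh [11]. It was used for subspaces by Guo, Xing, Yuan and Zhang [12]. Avoiding at most $q$ hyperplanes is familiar from multicast code construction [13]. The step added here is that each basis obstructs shrinking through at most *one vector*, so all bases can be handled together.

***Notations:*** We write $\lceil r\rfloor=\{1,\dots,r\}$, $A+y=A\cup\{y\}$ and $A-y=A\setminus\{y\}$. The column span of a matrix $M$ is $\langle M\rangle$. For a family of subspaces $(V_a)$, we put $V_A=\sum_{a\in A}V_a$, with $V_\emptyset=0$. Integer vectors are ordered componentwise. Messages are row vectors over $\mathbb F_q$.

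## II. Discrete Polymatroids

Section II-A recalls the definitions, and Section II-B translates them from vectors to sets.

### A. Rank Functions and Representations

A set function $g$ is *submodular* if $g(A\cup A')+g(A\cap A')\le g(A)+g(A')$ for all $A,A'$. The function $A\mapsto\dim V_A$ is an example.

**Definition 1.** Let $\rho:2^{\lceil r\rfloor}\to\mathbb Z_{\ge0}$ be nondecreasing and submodular, with $\rho(\emptyset)=0$. The *discrete polymatroid* with rank function $\rho$ is
$$\mathbb D=\Big\{u\in\mathbb Z_{\ge0}^r:\ \sum_{i\in S}u_i\le\rho(S)\text{ for all }S\subseteq\lceil r\rfloor\Big\}.$$
It is *representable* over $\mathbb F_q$ if some $\mathbb F_q$-vector space has subspaces $V_1,\dots,V_r$ with $\dim V_S=\rho(S)$ for all $S$.

We write $\rho(i)$ for $\rho(\{i\})$. The *rank* of $\mathbb D$ is $k=\rho(\lceil r\rfloor)$, and as in [1] we assume $k\ge1$. The polymatroid with rank function $n\rho$ is denoted by $n\mathbb D$. The maximal elements of $\mathbb D$ are its *basis vectors*. A vector $u\in\mathbb Z_{\ge0}^r\setminus\mathbb D$ with $u_i\le\rho(i)$ for all $i$ is an *excluded vector*.

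**Lemma 1.** The sets on which a nonnegative submodular function $g$ vanishes are closed under union and intersection.

*Proof:* If $g(A)=g(A')=0$, the nonnegative numbers $g(A\cup A')$ and $g(A\cap A')$ have sum at most $0$. ∎

### B. Vectors Viewed as Sets

Take disjoint sets $\zeta_1,\dots,\zeta_r$ with $|\zeta_i|=\rho(i)$. Put $\zeta_S=\bigcup_{i\in S}\zeta_i$ and $Y=\zeta_{\lceil r\rfloor}$. The *type* of $A\subseteq Y$ is the vector $(|A\cap\zeta_i|)_i$. Call $A$ *independent* if its type lies in $\mathbb D$, that is,
$$|A\cap\zeta_S|\le\rho(S)\quad\text{for all }S\subseteq\lceil r\rfloor.\tag{1}$$
Subsets of independent sets are independent. A *basis* is a maximal independent set, and a *circuit* is a minimal dependent set.

Every unit change of a type within the range $0\le u_i\le\rho(i)$ is achieved by adding or deleting an element. Hence the bases are the sets whose type is a basis vector, and the circuits are the sets whose type is a minimal excluded vector.

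We need one standard fact.

**Lemma 2.** A maximal independent subset $I$ of $\zeta_S$ has $\rho(S)$ elements. In particular, every basis has $k$ elements.

*Proof:* The function $g(T)=\rho(T)-|I\cap\zeta_T|$ is nonnegative and submodular on the subsets of $S$. By Lemma 1, it suffices to place each $i\in S$ in a set $T\subseteq S$ with $g(T)=0$.

If $\zeta_i\subseteq I$, take $T=\{i\}$. Otherwise pick $y\in\zeta_i\setminus I$. By maximality, $|(I+y)\cap\zeta_T|>\rho(T)$ for some $T$, and we may replace $T$ by $T\cap S$. Since $I$ is independent, $i\in T$ and $g(T)=0$. ∎

## III. Preliminaries on Network Coding and Index Coding

All encoding and decoding requirements will be checked with the following well-known lemma.

**Lemma 3.** Let $M$ and $M'$ have the same number of rows. Then $xM'$ is a function of $xM$ if and only if $\langle M'\rangle\subseteq\langle M\rangle$. In that case the function can be chosen linear.

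*Proof:* If $M'=MT$, then $xM'=(xM)T$. If a column of $M'$ lies outside $\langle M\rangle$, then some $x$ has $xM=0$ and $xM'\ne0$, and $xM$ does not distinguish this $x$ from $0$. ∎

### A. Network Coding

A network is a finite directed acyclic graph with edge set $\mathcal E$. Its *input edges* $1,\dots,m$ carry messages $x_1,\dots,x_m$ of lengths $k_1,\dots,k_m$. The other edges are *intermediate* and carry vectors of length $n$.

For a vertex $v$, let $In(v)$ be the set of edges entering $v$. Let $Out(v)$ consist of the intermediate edges leaving $v$ and the input edges whose messages $v$ demands. Put $K=\sum_i k_i$ and $x=[x_1\cdots x_m]$.

A *linear $(k_1,\dots,k_m;n)$-FNC solution* assigns a vector $xM_e$ of the prescribed length to each edge $e$, with $xM_i=x_i$ for $i\le m$. For $e\in Out(v)$, the vector $xM_e$ must be a linear function of the vectors entering $v$. By Lemma 3, this says that the spaces $U_e=\langle M_e\rangle\subseteq\mathbb F_q^K$ satisfy
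$$U_e\subseteq U_{In(v)}\quad\text{for all }v\text{ and all }e\in Out(v).\tag{2}$$

### B. Index Coding

An index coding problem consists of a set of messages and a set of receivers. A receiver $(z,H)$ knows the messages in $H$ and wants the message $z\notin H$.

In a *linear index code of dimension $n$ and length $c$*, each message lies in $\mathbb F_q^n$, and a linear function of the messages with values in $\mathbb F_q^c$ is broadcast. Each receiver must be able to compute $z$ from the broadcast and $H$. The code is *perfect* if $c=n\mathcal M$, where $\mathcal M$ is the largest number of receivers with the same set $H$ [4].

## IV. Linear Fractional Solutions and Representable Discrete Polymatroids

Section IV-A proves the network theorem. Section IV-B settles when the bound on the edge ranks can be attained.

### A. The Network Theorem

**Definition 2.** A network is *$(k_1,\dots,k_m;n)$-discrete polymatroidal* with respect to $\mathbb D$ if some map $f:\mathcal E\to\lceil r\rfloor$ has the following properties.

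- **(DN1)** $f(1),\dots,f(m)$ are distinct.
- **(DN2)** The vector with entry $k_i$ at $f(i)$ for $i\le m$, and zeros elsewhere, lies in $\mathbb D$.
- **(DN3)** $\rho(f(i))=k_i$ for $i\le m$, and $\rho(f(e))\le n$ for every intermediate edge $e$.
- **(DN4)** $\rho(f(In(v)))=\rho(f(In(v)\cup Out(v)))$ for every vertex $v$.

This is the definition of [1], with (DN3) in the inequality form used in [5].

**Theorem 1.** For any network, the following are equivalent.

1. It has a linear $(k_1,\dots,k_m;n)$-FNC solution over $\mathbb F_q$.
2. It is $(k_1,\dots,k_m;n)$-discrete polymatroidal with respect to some $\mathbb D$ representable over $\mathbb F_q$.

*Proof:* Given a solution, put $\rho(A)=\dim U_A$ for $A\subseteq\mathcal E$, and let $f$ be the identity. The spaces $U_1,\dots,U_m$ are independent and have dimensions $k_1,\dots,k_m$, while the others have dimension at most $n$. This gives (DN1)–(DN3), and (2) gives (DN4).

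Conversely, let $V_1,\dots,V_r\subseteq E$ represent $\mathbb D$. Concatenate bases of $V_{f(1)},\dots,V_{f(m)}$. The resulting list has $K$ vectors by (DN3), and it is linearly independent by (DN2). So some linear map $\pi:E\to\mathbb F_q^K$ sends it to the standard basis.

Put $U_e=\pi(V_{f(e)})$. The input edges receive the required coordinate subspaces. Every other $U_e$ is the column span of a $K\times n$ matrix, by (DN3). Finally, (DN4) gives $V_{f(e)}\subseteq V_{f(In(v))}$ for $e\in Out(v)$, and applying $\pi$ yields (2). ∎

### B. Attaining the Edge Rank

In [1], (DN3) also asks that $\rho(f(e))=n$ for some intermediate edge $e$. This cannot always be arranged: consider one message of length $1$ sent over one edge with $n=2$. Let $\kappa(e)$ be the total length of the messages from whose input edges a directed path leads to $e$.

**Proposition 1.** Suppose that the conditions of Theorem 1 hold. Then $\mathbb D$ and $f$ can be chosen with $\rho(f(e))=n$ for some intermediate edge if and only if $\kappa(e)\ge n$ for some intermediate edge.

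*Proof:* Tracing (DN4) backwards places $V_{f(e)}$ in the sum of the spaces of the input edges upstream of $e$. Thus $\rho(f(e))\le\kappa(e)$, which proves necessity.

For sufficiency, use a solution maximizing $\sum_e\dim U_e$. Suppose that $\dim U_e<n$ for every intermediate edge. Then $U_e=U_{In(v)}$ for each intermediate edge $e$ leaving $v$, since otherwise a vector of $U_{In(v)}$ could be adjoined to $U_e$ without violating (2). So $U_e$ contains the spaces of all input edges upstream of it, and $\kappa(e)<n$ for every intermediate $e$. ∎

## V. Linear Index Codes and Representable Discrete Polymatroids

Section V-A recovers the characterization [1, Theorem 3] for arbitrary problems. Section V-B, which does not depend on it, proves the index coding theorem.

### A. Arbitrary Index Coding Problems

**Theorem 2.** Consider a problem with messages $x_1,\dots,x_m$, and let $c\le nm$. It has a linear code of dimension $n$ and length $c$ over $\mathbb F_q$ if and only if some discrete polymatroid on $\lceil m+1\rfloor$, representable over $\mathbb F_q$, satisfies the following.

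- **(C1)** $\rho(i)=n$ for $i\le m$, $\rho(m+1)=c$, and $\rho(\lceil m\rfloor)=\rho(\lceil m+1\rfloor)=nm$.
- **(C2)** $\rho(J\cup\{i,m+1\})=\rho(J\cup\{m+1\})$ for each receiver $(x_i,\{x_j:j\in J\})$.

*Proof:* Up to isomorphism, (C1) says that $V_1,\dots,V_m$ are the coordinate blocks of $\mathbb F_q^{nm}$ and that $V_{m+1}=\langle L\rangle$ for an $nm\times c$ matrix $L$ of rank $c$. By Lemma 3, (C2) then says that $x\mapsto xL$ is an index code. Any code can be given rank $c$, since enlarging $\langle L\rangle$ preserves decodability. ∎

The hypothesis $c\le nm$ is implicit in [1], since (C1) forces it.

### B. The Index Coding Problem of a Discrete Polymatroid

The problem $\mathcal I_{\mathbb D}$ has message set $X\cup Y$, where $X=\{x_1,\dots,x_k\}$ and $Y$ is as in Section II-B. Its receivers are
$$\begin{aligned}
R_1&=\{(x_j,B): j\in\lceil k\rfloor,\ B\text{ a basis}\},\\
R_2&=\{(y,C-y): C\text{ a circuit},\ y\in C\},\\
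R_3&=\{(y,X): y\in Y\}.
\end{aligned}$$
This is the problem of [1, Section V-B], where $R_1$ and $R_2$ are listed according to the types of $B$ and $C$.

The set $X$ is the side information of $|Y|$ receivers. A set $A\subseteq Y$ is the side information of at most $|Y|-|A|$ receivers in $R_2$ and, by Lemma 2, at most $|A|$ in $R_1$. Hence $\mathcal M=|Y|$.

**Lemma 4.** The problem $\mathcal I_{\mathbb D}$ has a perfect linear code of dimension $n$ over $\mathbb F_q$ if and only if there are subspaces $W_y\subseteq\mathbb F_q^{nk}$, $y\in Y$, of dimension at most $n$, such that

- **(P1)** $W_B=\mathbb F_q^{nk}$ for every basis $B$;
- **(P2)** $W_y\subseteq W_{C-y}$ for every circuit $C$ and every $y\in C$.

*Proof:* Let $\theta$ and $\eta$ be the concatenations of the messages in $X$ and in $Y$. A perfect linear code has the form $\theta P+\eta Q$ with $Q$ square. The receivers in $R_3$ recover $\eta$ when $\theta=0$, so $Q$ is invertible. Multiplying by $Q^{-1}$, we may restrict attention to broadcasts
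$$\tau_y=y+\theta G_y\qquad(y\in Y),$$
where each $G_y$ is an $nk\times n$ matrix. Every such broadcast serves $R_3$.

Put $W_y=\langle G_y\rangle$. The vectors $\theta$ and $\tau=(\tau_y)$ vary independently. Given $\tau$, knowing or wanting $y$ amounts to knowing or wanting $\theta G_y$. By Lemma 3, serving $R_1$ is therefore equivalent to (P1), and serving $R_2$ is equivalent to (P2). ∎

**Theorem 3.** If $\mathcal I_{\mathbb D}$ has a perfect linear code of dimension $n$ over $\mathbb F_q$, then $n\mathbb D$ is representable over $\mathbb F_q$.

*Proof:* Take $(W_y)$ from Lemma 4 and put $V_i=W_{\zeta_i}$. Given $S$, let $I$ be a maximal independent subset of $\zeta_S$. Each $y\in\zeta_S\setminus I$ lies in a circuit contained in $I+y$, so (P2) gives $V_S=W_I$.

Extend $I$ to a basis. By (P1), its $k$ subspaces, each of dimension at most $n$, span $\mathbb F_q^{nk}$. They are therefore independent and of dimension $n$. By Lemma 2, $\dim V_S=n|I|=n\rho(S)$. ∎

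Let $\beta(\mathbb D)$ be the largest number of bases containing a given element $y\in\zeta_i$, over all $i$ with $\rho(i)\ge2$. If there is no such $i$, put $\beta(\mathbb D)=0$.

**Theorem 4.** If $n\mathbb D$ is representable over $\mathbb F_q$ and $q\ge\beta(\mathbb D)$, then $\mathcal I_{\mathbb D}$ has a perfect linear code of dimension $n$ over $\mathbb F_q$.

*Proof:* Let $V_1,\dots,V_r$ represent $n\mathbb D$, and identify their sum with $\mathbb F_q^{nk}$. Call a family of subspaces $(W_y)_{y\in Y}$ *admissible* if $W_y\subseteq V_i$ for $y\in\zeta_i$ and
$$\dim W_A\ge n|A|\quad\text{for every independent set }A.\tag{3}$$
By (1), taking $W_y=V_i$ for all $y\in\zeta_i$ gives an admissible family.

*Every admissible family satisfies (P1) and (P2).* Property (P1) is (3) for a basis. A circuit $C$ violates (1) for some $S$, and minimality forces $C\subseteq\zeta_S$. Thus, for $y\in C$,
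$$\dim W_C\le n\rho(S)\le n|C-y|\le\dim W_{C-y},$$
which gives (P2).

*An admissible family minimizing $\sum_y\dim W_y$ has $\dim W_y\le n$ for all $y$.* Suppose instead that $d=\dim W_y>n$ for some $y\in\zeta_i$. Then $\rho(i)\ge2$, so $y$ lies in at most $q$ bases.

Call an independent set *tight* if equality holds in (3). Every basis is tight. For a basis $B\ni y$, let $T_B$ be the intersection of the tight subsets of $B$ containing $y$. It is tight by Lemma 1, applied to $\dim W_A-n|A|$ on the subsets of $B$. Hence
$$\dim W_y+\dim W_{T_B-y}>n+n(|T_B|-1)=\dim W_{T_B},$$
so there is a nonzero vector $v_B\in W_y\cap W_{T_B-y}$.

Of the $q^d-1$ nonzero linear forms on $W_y$, at most $q(q^{d-1}-1)<q^d-1$ vanish at some $v_B$. So some hyperplane $W'$ of $W_y$ contains no $v_B$.

Replace $W_y$ by $W'$. Each dimension in (3) drops by at most one, so only a tight set $A\ni y$ could violate (3). Extend such an $A$ to a basis $B$. Then $T_B\subseteq A$, so $v_B\in W_{A-y}$. Since $W'$ and $v_B$ span $W_y$, we have $W'+W_{A-y}=W_A$. The smaller family is therefore admissible, a contradiction.

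Lemma 4 now gives the code. ∎

The threshold used in [1] is
$$N(\mathbb D)=1+\max_i\sum_{b:\,b_i>0}\binom{\rho(i)}{b_i-1}\prod_{j\ne i}\binom{\rho(j)}{b_j},$$
where $b$ runs over the basis vectors. The number of bases containing a given $y\in\zeta_i$ is the same sum with $\binom{\rho(i)-1}{b_i-1}$ as its first factor. Hence $\beta(\mathbb D)<N(\mathbb D)$, and Theorems 3 and 4 give the following strengthening of [1, Theorem 6].

**Theorem 5.** Suppose that $q\ge\beta(\mathbb D)$, which holds in particular when $q>N(\mathbb D)$. Then $n\mathbb D$ is representable over $\mathbb F_q$ if and only if $\mathcal I_{\mathbb D}$ has a perfect linear code of dimension $n$ over $\mathbb F_q$.

Matrix ranks do not change under field extension. A representation over $\mathbb F_q$ thus yields a perfect code over every finite extension of size at least $\beta(\mathbb D)$, which includes [1, Theorem 5]. For a matroid, $\beta(\mathbb D)=0$ and every finite field is allowed, as in [4].

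The next example shows that the hypothesis cannot be weakened to $q\ge\beta(\mathbb D)-1$, for any $q$.

**Example 1.** Let $\mathbb D$ be represented by the plane $\mathbb F_q^2$ together with $q$ distinct lines through its origin. Then $|Y|=q+2$ and every pair in $Y$ is a basis, so $\beta(\mathbb D)=q+1$. By (P1), a perfect linear code of dimension $1$ over $\mathbb F_q$ would give $q+2$ distinct lines through the origin of $\mathbb F_q^2$. Only $q+1$ exist.

## VI. Discussion

Once decoding is expressed as inclusion of subspaces, the network theorem follows because linear maps preserve inclusions. In the index coding theorem, the representing subspaces already satisfy the decoding conditions (P1) and (P2), and the only work is to cut them down to dimension $n$. The field size enters once, when a hyperplane must miss one vector for each basis containing a given element. Example 1 concerns $n=1$, and we leave open whether the bound can be lowered as $n$ grows.
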